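\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,url,hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mn}{\mathrm{min}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arccot}{arccot}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{oq}{Open question}

\begin{document}

\title{Isoperimetric inequalities for Robin Laplacians on cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bottom $\lambda(\omega,\alpha)$ of the spectrum of the Laplacian with an attractive Robin condition of strength $\alpha>0$ on an infinite cone in $\mathbb{R}^N$, $N\ge3$. The spherical cross-section $\omega$ is an arbitrary Lipschitz set filling at most half of the sphere. We prove that if $\omega$ has the perimeter of a spherical cap of radius $\theta<\pi/2$, then
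\[
\lambda(\omega,\alpha)\le-\frac{\alpha^2}{\sin^2\theta},
\]
with equality only for the circular cone and with an explicit remainder. This was previously known for $N=3$ and smooth simply connected cross-sections. If $\cos^N\theta\ge2/3$, the circular cone is also the only maximizer for a prescribed solid angle. Both results rest on a geometric inequality: among the outward minimizing subsets of the sphere with a given perimeter, the cap has the largest inner boundary layer of every thickness.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sp$ be the unit sphere of $\RR^N$, $N\ge3$, and set $n:=N-2$. By a \emph{cross-section} we mean a non-empty open set $\omega\subset\Sp$ with Lipschitz boundary. It need not be connected or contained in a hemisphere. On the cone
\[
C_\omega:=\{rx:\ r>0,\ x\in\omega\}
\]
we consider, for $\alpha>0$, the Laplacian with the boundary condition $\partial_\nu u=\alpha u$, where $\nu$ is the outer unit normal. This operator is generated by the form
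\[
q_{\omega,\alpha}(u)=\int_{C_\omega}|\nabla u|^2\,\dd x-\alpha\int_{\partial C_\omega}|u|^2\,\dd\cH^{N-1},\qquad u\in H^1(C_\omega),
\]
which is closed and semibounded by the trace inequality on $\omega$ and the radial Hardy inequality. We are interested in how the bottom of the spectrum,
\[
\lambda(\omega,\alpha):=\inf_{u\ne0}\frac{q_{\omega,\alpha}(u)}{\|u\|^2_{L^2(C_\omega)}}=\alpha^2\lambda(\omega,1),
\]
depends on $\omega$.

These numbers govern the strong coupling limit in domains with corners. As $\alpha\to+\infty$, the first Robin eigenvalue of such a domain, divided by $\alpha^2$, converges to the infimum of $\lambda(\omega,1)$ over its tangent cones \cite{LP,BP}. They can be computed only in special cases. For instance, $\lambda(\omega,\alpha)=-\alpha^2/\sin^2\theta$ if $\omega$ is a spherical cap of radius $\theta<\pi/2$, see \cite{LP}. Khalile and Lotoreichik \cite{KL} proved that for $N=3$ the cap maximizes $\lambda$ among the smooth simply connected cross-sections of area less than $2\pi$ and of a given boundary length less than $2\pi$. Their proof uses the lengths of parallel curves on a surface. As far as we know, the question has remained open for $N\ge4$, and for $N=3$ without the topological assumption. We answer it here in all dimensions.

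We write $|G|$ for the measure and $P(G)$ for the perimeter of a measurable set $G\subset\Sp$; for a cross-section one has $P(\omega)=\cH^n(\partial\omega)$. Let $\sigma$ be the perimeter of a hemisphere. A cap of radius $\theta$ has perimeter and measure
\[
A(\theta):=\sigma\sin^n\theta,\qquad V(\theta):=\int_0^\theta A(\varphi)\,\dd\varphi,
\]
and we set $V_*:=V(\pi/2)=|\Sp|/2$. The isoperimetric inequality on the sphere \cite{BZ} states that $|G|=V(\theta)$ implies $P(G)\ge A(\theta)$, with equality only if $G$ is a cap up to a null set.

\begin{theorem}\label{thm1}
Let $\omega$ be a cross-section with $|\omega|\le V_*$ and $P(\omega)=A(\theta)$, where $0<\theta<\pi/2$. Then for all $\alpha>0$
\begin{equation}\label{eq-main}
\lambda(\omega,\alpha)\le-\alpha^2\Big(\frac1{\sin\theta}+\frac{\cos^{N+1}\theta}{\sigma\sin^N\theta}\,\big(V(\theta)-|\omega|\big)\Big)^2 .
\end{equation}
In particular, $\lambda(\omega,\alpha)\le-\alpha^2/\sin^2\theta$, with equality if and only if $\omega$ is a cap.
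\end{theorem}

The condition $|\omega|\le V_*$ cannot be dropped: the complement of a cap of radius $\theta$ has the same perimeter as the cap, and its cone has $\lambda=-\alpha^2$.

For bounded domains, the ball maximizes the first eigenvalue for a given perimeter. This was shown in \cite{AFK} for planar domains, in \cite{BFNT} for convex domains, and very recently by Zhao \cite{Zhao} for all Lipschitz sets. For a given volume the ball is optimal when $\alpha$ is small \cite{FK,GKP}, but not when $\alpha$ is large \cite{FK}. On a cone the parameter $\alpha$ scales out, and a smallness condition has to be placed on the aperture instead.

\begin{theorem}\label{thm2}
Let $0<\theta<\pi/2$ and $\cos^N\theta\ge2/3$. Then every cross-section with $|\omega|=V(\theta)$ satisfies $\lambda(\omega,\alpha)\le-\alpha^2/\sin^2\theta$ for all $\alpha>0$, with equality if and only if $\omega$ is a cap.
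\end{theorem}

Both theorems are proved in Section~\ref{sec2}. Our test functions depend on the distance to a boundary, in the manner of Payne and Weinberger \cite{PW}. As in \cite{Zhao}, they are built on a least perimeter enclosure of the set and then restricted to the set itself. This reduces the problem to a geometric one, which we now describe.

We call a measurable set $E\subset\Sp$ \emph{outward minimizing} if $0<|E|\le V_*$, $P(E)<\sigma$, and
\[
P(E)\le P(G)\quad\text{for all } G\supset E \text{ with } |G|\le V_*.
\]
We define $\theta(E)\in(0,\pi/2)$ by $P(E)=A(\theta(E))$, so that $|E|\le V(\theta(E))$. Such a set will always be replaced by the open set of those points which have a neighborhood contained in $E$ up to a null set. By Lemma~\ref{lem-dens} below, this changes $E$ by a null set only. With $\dist$ denoting the geodesic distance, we put
\[
d_E:=\dist(\cdot,\Sp\setminus E),\qquad E_t:=\{d_E>t\}.
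\]

\begin{theorem}\label{thm3}
Let $E\subset\Sp$ be outward minimizing and $\theta=\theta(E)$. Then
\[
|E\setminus E_t|\le V(\theta)-V(\theta-t)\quad\text{for all } t\in(0,\theta).
\]
\end{theorem}

For a smooth convex set, the terms of order $t^2$ in this estimate give the spherical Minkowski inequality, see \cite{MS}. In Euclidean space, the Minkowski inequality for outward minimizing sets has been obtained from the weak inverse mean curvature flow of \cite{HI} and from nonlinear potential theory, see \cite{AFM}. Our proof, given in Section~\ref{sec3}, needs neither a flow nor the regularity theory of minimal hypersurfaces. We enlarge a supposed counterexample as far as possible and then examine a point of almost least mean curvature. The strategy of extracting a curvature bound from an extremal set is familiar from the work of Almgren \cite{Alm} and Kleiner \cite{Kl}.

For bounded domains, Theorem~\ref{thm1} gives a bound in terms of the density of the boundary at a single point.

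\begin{cor}\label{cor}
Let $D\subset\RR^N$ be a bounded Lipschitz domain with first Robin eigenvalue $\lambda_1(D,\alpha)$. Assume that near some point $x_0\in\partial D$ it is the image of a cone $C_\omega$ under a local $C^1$ diffeomorphism $\Xi$ with $\Xi(0)=x_0$ and $\Xi'(0)=\mathrm{Id}$. If $|\omega|\le V_*$ and the density $\Theta:=P(\omega)/\sigma$ of $\partial D$ at $x_0$ is less than one, then
\[
\limsup_{\alpha\to+\infty}\frac{\lambda_1(D,\alpha)}{\alpha^2}\le-\Theta^{-2/(N-2)}.
\]
\end{cor}

We have not tried to optimize the constant $2/3$ in Theorem~\ref{thm2}, and our argument does not cover wide cones of a prescribed solid angle.

\begin{oq}
Let $N\ge4$. Does the conclusion of Theorem~\ref{thm2} hold for every $\theta<\pi/2$ if $C_\omega$ is convex?
\end{oq}

We use without further mention the basic properties of sets of finite perimeter: compactness, lower semicontinuity, the Gauss--Green and coarea formulas, and the formulas for unions and intersections, including
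\begin{equation}\label{eq-sub}
P(F\cap G)+P(F\cup G)\le P(F)+P(G).
\end{equation}
See \cite{Maggi}; the Euclidean proofs carry over to $\Sp$.

\section{Estimates for the bottom of the spectrum}\label{sec2}

In this section we deduce the spectral results from Theorem~\ref{thm3}.

\subsection{Reduction to the cross-section}

Let $\omega$ be the cap of radius $\theta<\pi/2$ centered at $e$, and let $k=\alpha/\sin\theta$. Since $e\cdot\nu=-\sin\theta$ on $\partial C_\omega$, the divergence theorem gives
\[
q_{\omega,\alpha}(u)+k^2\|u\|^2=\int_{C_\omega}|\nabla u+k u\,e|^2\,\dd x.
\]
The right-hand side vanishes for $u(x)=\exp(-k\,x\cdot e)$, which recovers the value $\lambda(\omega,\alpha)=-\alpha^2/\sin^2\theta$. For a general cone we replace $x\cdot e$ by another homogeneous function whose gradient has length one.

\begin{lemma}\label{lem-red}
Let $\omega$ be a cross-section, and let $f$ be a positive Lipschitz function on $\Sp$ with $f^2+|\nabla f|^2=1$ a.e.\ in $\omega$. Then
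\[
\lambda(\omega,\alpha)\le-\alpha^2R(f)^2,\qquad
R(f):=\frac{\int_{\partial\omega}f^{1-N}\,\dd\cH^n}{(N-1)\int_\omega f^{-N}}.
\]
\end{lemma}

\begin{proof}
For $k>0$ set $u(rx):=\exp(-krf(x))$. Then $|\nabla u|=ku$ a.e.\ in $C_\omega$, and integration in $r$ gives
\[
\int_{C_\omega}u^2=\frac{(N-1)!}{(2k)^N}\int_\omega f^{-N},\qquad
\int_{\partial C_\omega}u^2=\frac{(N-2)!}{(2k)^{N-1}}\int_{\partial\omega}f^{1-N}.
\]
The Rayleigh quotient of $u$ is therefore $k^2-2k\alpha R(f)$. Take $k=\alpha R(f)$.
\end{proof}

\subsection{Construction of test functions}

Let $G\subset\Sp$ satisfy $0<|G|\le V_*$ and $P(G)<\sigma$. By compactness and lower semicontinuity, the perimeter attains its minimum over the sets $F\supset G$ with $|F|\le V_*$. We call any minimizer a \emph{hull} of $G$. A hull is outward minimizing, and its perimeter is at most $P(G)$.

Fix $\theta\in(0,\pi/2)$ and define two non-increasing functions of $t\ge0$,
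\[
b(t):=\cos^{1-N}\big((\theta-t)_+\big),\qquad
w(t):=(N-1)\cos^{-N}\big((\theta-t)_+\big).
\]
They satisfy
\begin{equation}\label{eq-bw}
0\le-b'\le w\sin\theta,\qquad w\ge N-1 .
\end{equation}
For $\varphi\in[\theta,\pi/2)$ put
\begin{equation}\label{eq-Psi}
\begin{aligned}
\Psi(\varphi)&:=\int_0^\varphi w(t)A(\varphi-t)\,\dd t\\
&\phantom{:}=(N-1)V(\varphi)-\int_0^\theta w'(t)\big(V(\varphi)-V(\varphi-t)\big)\,\dd t .
\end{aligned}
\end{equation}
From the first expression one computes
\begin{equation}\label{eq-Psi0}
\Psi(\theta)=\sigma\tan^{N-1}\theta=b(0)A(\theta)\sin\theta,\qquad
\Psi'(\theta)=(N-1)\sigma\tan^n\theta .
\end{equation}

\begin{lemma}\label{lem-test}
Let $\omega$ be a cross-section with $|\omega|\le V_*$ and $P(\omega)<\sigma$. Let $E$ be a hull of $\omega$, let $\vartheta:=\theta(E)$, and assume $0<\theta\le\vartheta$. Then $f:=\cos\big((\theta-d_E)_+\big)$ satisfies the assumptions of Lemma~\ref{lem-red}, and
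\begin{gather}
(N-1)\int_\omega f^{-N}\le\Psi(\vartheta),\label{eq-t1}\\
\sin\theta\int_{\partial\omega}f^{1-N}\,\dd\cH^n-(N-1)\int_\omega f^{-N}\ge\Phi(\vartheta),\label{eq-t2}
\end{gather}
where
\[
\Phi(\varphi):=b(0)A(\varphi)\sin\theta-\Psi(\varphi)+(N-1)\cos^2\theta\,\big(V(\varphi)-|\omega|\big).
\]
\end{lemma}

\begin{proof}
Write $d=d_E$. We have $\omega\subset E$ and $|\nabla d|=1$ a.e.\ in $E$, so $f^2+|\nabla f|^2=1$ a.e.\ in $\omega$. Note that $f^{1-N}=b(d)$ and $(N-1)f^{-N}=w(d)$. By Theorem~\ref{thm3} and \eqref{eq-Psi},
\begin{equation}\label{eq-t3}
\int_E w(d)=(N-1)|E|-\int_0^\theta w'(t)\,|E\setminus E_t|\,\dd t
\le\Psi(\vartheta)-(N-1)\big(V(\vartheta)-|E|\big).
\end{equation}
As $|E|\le V(\vartheta)$, this proves \eqref{eq-t1}.

For $t>0$ the set $\omega\cup E_t$ is a competitor in the definition of a hull. The perimeter of a set does not exceed the $\cH^n$ measure of its topological boundary, hence
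\[
P(E)\le P(\omega\cup E_t)\le\cH^n\big(\partial\omega\cap\{d\le t\}\big)+\cH^n\big(\{d=t\}\setminus\omega\big).
\]
We multiply by $-b'(t)$, integrate over $(0,\theta)$, and add the inequality $P(E)\le\cH^n(\partial\omega)$. Since $b(\theta)=1$, the coarea formula and \eqref{eq-bw} yield
\[
b(0)A(\vartheta)\le\int_{\partial\omega}b(d)\,\dd\cH^n+\sin\theta\int_{E\setminus\omega}w(d).
\]
Consequently, the left-hand side of \eqref{eq-t2} is at least
\[
b(0)A(\vartheta)\sin\theta-\int_Ew(d)+\cos^2\theta\int_{E\setminus\omega}w(d).
\]
Now \eqref{eq-t2} follows from \eqref{eq-t3} and $w\ge N-1$, because $V(\vartheta)-|\omega|$ is the sum of the non-negative numbers $V(\vartheta)-|E|$ and $|E\setminus\omega|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1} and Corollary~\ref{cor}}

Let $E$ be a hull of $\omega$ and $\vartheta:=\theta(E)$. Then $\vartheta\le\theta$ and $|\omega|\le V(\vartheta)$. We apply Lemma~\ref{lem-test} with $\vartheta$ in place of $\theta$. By \eqref{eq-Psi0}, the right-hand side of \eqref{eq-t1} equals $\sigma\tan^{N-1}\vartheta$, and that of \eqref{eq-t2} equals $(N-1)\cos^2\vartheta\,(V(\vartheta)-|\omega|)$. Hence
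\[
R(f)\ge\frac1{\sin\vartheta}+\kappa(\vartheta)\big(V(\vartheta)-|\omega|\big),\qquad
\kappa(\varphi):=\frac{\cos^{N+1}\varphi}{\sigma\sin^N\varphi}.
\]
The function $\kappa$ is decreasing and $\kappa(\varphi)A(\varphi)\le\cos\varphi/\sin^2\varphi$. Therefore
\[
\frac1{\sin\vartheta}-\frac1{\sin\theta}=\int_\vartheta^\theta\frac{\cos\varphi}{\sin^2\varphi}\,\dd\varphi\ge\kappa(\theta)\big(V(\theta)-V(\vartheta)\big),
\]
and we obtain
\[
R(f)\ge\frac1{\sin\theta}+\kappa(\theta)\big(V(\theta)-|\omega|\big).
\]
Lemma~\ref{lem-red} now gives \eqref{eq-main}. By the isoperimetric inequality, $V(\theta)>|\omega|$ unless $\omega$ is a cap, and the value of $\lambda$ for a cap was found above. Theorem~\ref{thm1} is proved.

To obtain Corollary~\ref{cor}, define $\theta\in(0,\pi/2)$ by $\Theta=\sin^n\theta$ and fix $\varepsilon>0$. Cutting off the above test function far from the origin, we get a compactly supported Lipschitz function $u$ with
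\[
q_{\omega,1}(u)<\big(-\sin^{-2}\theta+\varepsilon\big)\|u\|^2_{L^2(C_\omega)}.
\]
For large $\alpha$ we use $u(\alpha\,\Xi^{-1}(\cdot))$, extended by zero, as a test function in $D$. Up to factors $1+o(1)$, its Dirichlet integral, boundary integral and squared norm are those of $u$ multiplied by $\alpha^{2-N}$, $\alpha^{1-N}$ and $\alpha^{-N}$ respectively. Thus $\limsup\alpha^{-2}\lambda_1(D,\alpha)\le-\sin^{-2}\theta+\varepsilon$, and we let $\varepsilon\to0$.

\subsection{Proof of Theorem~\ref{thm2}}

Assume that $\omega$ is not a cap. By Lemma~\ref{lem-red}, it is enough to find $f$ with $R(f)>1/\sin\theta$. Observe that
\[
(N-1)V(\theta)<\frac{(N-1)\sigma}{\cos\theta}\int_0^\theta\sin^n\varphi\cos\varphi\,\dd\varphi=A(\theta)\tan\theta .
\]
Hence $f\equiv1$ is suitable if $P(\omega)\ge A(\theta)/\cos\theta$.

Let now $P(\omega)<A(\theta)/\cos\theta$. The assumption on $\theta$ gives $\cos^2\theta\ge(2/3)^{2/3}>3/4$, so $\tan^2\theta<1/3$ and $P(\omega)<\sigma\tan^n\theta<\sigma$. Let $E$ be a hull of $\omega$ and $\vartheta:=\theta(E)$. Then $\sin\vartheta<\tan\theta$, which implies $\cos^2\vartheta>2/3$ and
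\begin{equation}\label{eq-cot}
\tan\theta\,\cot\vartheta>\sqrt{2/3}.
\end{equation}
Moreover, $V(\theta)=|\omega|\le|E|\le V(\vartheta)$. If $\vartheta$ were equal to $\theta$, then $E$ would be a cap and would coincide with $\omega$ up to a null set, which is excluded. Thus $\vartheta>\theta$.

By Lemma~\ref{lem-test} it remains to check that $\Phi(\vartheta)>0$. We have $\Phi(\theta)=0$ by \eqref{eq-Psi0}. The ratio $A(\varphi-t)/A(\varphi)$ increases with $\varphi$, so the second expression in \eqref{eq-Psi} shows that $\Psi'/A$ is non-increasing. Together with \eqref{eq-Psi0} this gives
\[
\Psi'(\varphi)\le(N-1)A(\varphi)\cos^{-n}\theta .
\]
Using \eqref{eq-cot}, we find for $\theta\le\varphi\le\vartheta$
\[
\cos^n\theta\;\frac{\Phi'(\varphi)}{A(\varphi)}\ge n\tan\theta\cot\varphi-(N-1)\big(1-\cos^N\theta\big)\ge n\sqrt{\frac23}-\frac{n+1}3>0 .
\]
Hence $\Phi(\vartheta)>0$, and Theorem~\ref{thm2} follows.

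\section{Estimates for the boundary layers}\label{sec3}

This section contains the proof of Theorem~\ref{thm3}. From Section~\ref{sec2} we use only the definition of a hull.

\subsection{Outward minimizing sets}

For $\theta_1\in(0,\pi/2)$, let $\cM(\theta_1)$ be the class of outward minimizing sets with $\theta(E)\le\theta_1$. We denote geodesic balls by $B_r(x)$.

\begin{lemma}\label{lem-dens}
There are $r_0,c_0>0$, depending only on $N$ and $\theta_1$, with the following property. If $E\in\cM(\theta_1)$ and $|B_r(x)\setminus E|>0$ for all $r>0$, then
\[
|B_r(x)\setminus E|\ge c_0r^{n+1}\quad\text{for } 0<r\le r_0 .
\]
\end{lemma}

\begin{proof}
This is the classical density argument. Choose $r_0$ with $V(r_0)\le V_*-V(\theta_1)$ and set $\mu(r):=|B_r(x)\setminus E|$. For a.e.\ $r<r_0$, the inequality $P(E)\le P(E\cup B_r(x))$ says that the perimeter of $E$ inside $B_r(x)$ is at most $\mu'(r)$. Hence $P(B_r(x)\setminus E)\le2\mu'(r)$, and the isoperimetric inequality gives $\mu'\ge c\mu^{n/(n+1)}$ with $c=c(N)>0$. Since $\mu>0$, the claim follows by integration.
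\end{proof}

In particular, every point at which $E$ has density one has a neighborhood contained in $E$ up to a null set. This justifies the choice of the open representative made in the introduction, and the estimate of the lemma then holds at every $x\notin E$. It follows that for $E\subset F$ in $\cM(\theta_1)$ and $0<\delta\le r_0$,
\begin{equation}\label{eq-haus}
|F\setminus E|<c_0\delta^{n+1}\quad\Longrightarrow\quad d_E\le d_F\le d_E+\delta,
\end{equation}
because each ball $B_\delta(x)$ with $x\notin E$ meets the complement of $F$. Furthermore, $|\nabla d_E|=1$ a.e.\ in $E$. Hence the sets $\{d_E=t\}$ with $t>0$ are null, and
\begin{equation}\label{eq-coarea}
|E\setminus E_t|=\int_0^tP(E_\tau)\,\dd\tau .
\end{equation}

\begin{lemma}\label{lem-eros}
For each $E\in\cM(\theta_1)$ there is $\rho_0>0$ such that
\[
P(G\cap E_\rho)\le P(G)\quad\text{whenever } 0<\rho\le\rho_0 \text{ and } |G\cup E|\le V(\theta_1).
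\]
\end{lemma}

\begin{proof}
Let $\mathcal T_\rho$ be the set of rotations which move every point of $\Sp$ by less than $\rho$. Choose $\rho_0$ so that $|TE\setminus E|\le V_*-V(\theta_1)$ for all $T\in\mathcal T_{\rho_0}$. For such $T$ we have $|G\cup TE|\le V_*$, and $TE$ is outward minimizing. Thus \eqref{eq-sub} gives $P(G\cap TE)\le P(G)$. The same applies to every subset of $G$.

Take a dense sequence $(T_j)$ in $\mathcal T_\rho$ and put $Z:=\bigcap_jT_jE$. Iteration and lower semicontinuity yield $P(G\cap Z)\le P(G)$. We show that $Z=E_\rho$ up to a null set. Clearly $E_\rho\subset Z$. By the continuity of rotations in $L^1$, we have $|Z\setminus TE|=0$ for all $T\in\mathcal T_\rho$. If $d_E(x)<\rho$, then by Lemma~\ref{lem-dens} the set $\Sp\setminus E$ has a density point $y$ with $\dist(x,y)<\rho$. Choose $T\in\mathcal T_\rho$ with $Ty=x$. Then $TE$ has density zero at $x$, and so does $Z$. Hence $Z\subset\{d_E\ge\rho\}$ up to a null set.
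\end{proof}

\subsection{The least mean curvature}

Let $E$ be outward minimizing. An \emph{inner barrier} at $x\in\partial E$ is a smooth function $\psi$, defined near $x$, such that $\psi(x)=0$, $\nabla\psi(x)\ne0$ and $\{\psi>0\}\subset E$. We set
\[
H_\psi:=-\dv\frac{\nabla\psi}{|\nabla\psi|},\qquad
H_\mn(E):=\inf H_\psi(x),
\]
where the infimum is taken over all $x\in\partial E$ and all inner barriers at $x$. Inscribed balls provide barriers, so $H_\mn(E)<+\infty$. For a cap of radius $\theta$ one has $H_\mn=n\cot\theta$.

\begin{lemma}\label{lem-bump}
If $s>H_\mn(E)$, then there are sets $G^j\supset E$ such that
\[
0<|G^j\setminus E|\to0\quad\text{and}\quad P(G^j)\le P(E)+s\,|G^j\setminus E|.
\]
In particular, $H_\mn(E)\ge0$.
\end{lemma}

\begin{proof}
Take $x\in\partial E$ and an inner barrier with $H_\psi(x)<s$, and replace $\psi$ by $\psi-\dist(\cdot,x)^4$. On a small ball $B$ around $x$ we then have $\nabla\psi\ne0$ and $H_\psi<s$, and $\psi\le-\dist(\cdot,x)^4$ on $B\setminus E$. For small $\varepsilon>0$ put
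\[
W:=\{y\in B:\ \psi(y)>-\varepsilon\},\qquad U:=W\setminus E .
\]
The set $U$ lies in $B_{\varepsilon^{1/4}}(x)$, and $|U|>0$ by Lemma~\ref{lem-dens}.

For all but countably many $\varepsilon$, the hypersurface $\{\psi=-\varepsilon\}$ meets the reduced boundary $\partial^*E$ in an $\cH^n$-null set. Fix such an $\varepsilon$, and let $\Gamma$ be the set of points of this hypersurface in $B$ at which $E$ has density zero. Up to $\cH^n$-null sets, the reduced boundary of $U$ consists of $\Gamma$ and $\partial^*E\cap W$. The unit field $X:=-\nabla\psi/|\nabla\psi|$ is the outer normal of $U$ on $\Gamma$. Hence
\[
P(E\cup U)-P(E)=\cH^n(\Gamma)-\cH^n(\partial^*E\cap W)\le\int_U\dv X\le s|U| .
\]
Letting $\varepsilon\to0$ gives the sets $G^j$. For $s<0$ they would contradict the outward minimality of $E$, since $|E|<V_*$.
\end{proof}

For $s\ge0$ write $s=n\cot\varphi$ with $\varphi\in(0,\pi/2]$, and define
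\[
k_s(t):=\begin{cases}n\cot(\varphi-t),&0\le t<\varphi,\\ +\infty,&t\ge\varphi,\end{cases}
\qquad
J_s(t):=\Big(\cos t-\frac sn\sin t\Big)_+^n ,
\]
the latter for $0\le t\le\pi/2$. The function $k_s$ is non-negative and non-decreasing. On $[0,\varphi)$ we have $J_s(t)=A(\varphi-t)/A(\varphi)$ and $J_s'=-k_sJ_s$. The next lemma is a barrier version of the classical comparison for the Laplacian of a distance function, cf.~\cite{HK}.

\begin{lemma}\label{lem-lap}
Let $0\le s\le H_\mn(E)$ and $d=d_E$. Then
\begin{equation}\label{eq-lap}
\int_E\nabla d\cdot\nabla\zeta\ge\int_Ek_s(d)\,\zeta
\end{equation}
for all Lipschitz functions $\zeta\ge0$ with compact support in $E$. In particular, $E_t=\emptyset$ for $t\ge\varphi$.
\end{lemma}

\begin{proof}
Let a smooth function $\chi$ touch $d$ from below at $y\in E$, and put $t:=d(y)$. Since $|E|<V_*$, we have $t<\pi/2$. We claim that
\begin{equation}\label{eq-visc}
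t<\varphi\quad\text{and}\quad-\Delta\chi(y)\ge k_s(t).
\end{equation}

Let $x\in\partial E$ be a point nearest to $y$ and $r:=\dist(\cdot,x)$. Then $\chi\le d\le r$ with equality at $y$. So $\nabla\chi=\nabla r$ and $\nabla^2\chi\le\nabla^2r$ at $y$. We may assume that the last inequality is strict, by subtracting $\varepsilon\dist(\cdot,y)^2$ from $\chi$ and letting $\varepsilon\to0$ at the end. Near $y$, consider the hypersurface $\Gamma=\{\chi=t\}$ with the unit normal $\nu=-\nabla\chi/|\nabla\chi|$. Its principal curvatures at $y$ exceed $-\cot t$, so they can be written as $\cot\varphi_i$ with $0<\varphi_i<\pi-t$. Therefore the map
\[
\Gamma\times\RR\ni(z,\tau)\mapsto z\cos\tau+\nu(z)\sin\tau
\]
is a diffeomorphism from a neighborhood of $(y,t)$ onto a neighborhood of $x$. Since $d\ge t$ on $\Gamma$, the function $t-\tau$ is an inner barrier at $x$. Setting
\[
h(\tau):=\frac1n\sum_{i=1}^n\cot(\varphi_i+\tau),
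\]
we conclude that $nh(t)\ge s$, that is, $h(t)\ge\cot\varphi$. By the Cauchy--Schwarz inequality, $h'\le-(1+h^2)$ on $[0,t]$. Hence
\[
0<\arccot h(0)\le\arccot h(t)-t\le\varphi-t .
\]
As $\nabla^2\chi(\nu,\nu)\le\nabla^2r(\nu,\nu)=0$ at $y$, we get $-\Delta\chi(y)\ge nh(0)\ge k_s(t)$. This proves \eqref{eq-visc}.

For $L>0$ the function $g_L:=\min\{k_s(d),L\}$ is Lipschitz, so locally $g_L=\Delta\xi$ with $\xi\in C^2$. By \eqref{eq-visc}, the continuous function $d+\xi$ is superharmonic in the viscosity sense, and hence in the sense of distributions. This gives \eqref{eq-lap} with $g_L$ in place of $k_s(d)$, and we let $L\to\infty$. Finally, \eqref{eq-lap} forces $d<\varphi$ almost everywhere, so the open set $E_\varphi$ is empty.
\end{proof}

\subsection{Comparison of parallel sets}

\begin{lemma}\label{lem-cal}
Let $E$ be outward minimizing and $0\le s\le H_\mn(E)$. If $E_\tau\subset G\subset E_\rho$ with $0<\rho<\tau$, then
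\[
P(G)\ge P(E_\tau)+\int_{G\setminus E_\tau}k_s(d_E).
\]
\end{lemma}

\begin{proof}
Average the indicator function of $G$ over the rotations in $\mathcal T_{1/j}$ with a smooth probability density. This gives smooth functions $\chi_j$ with $0\le\chi_j\le1$ and $\int|\nabla\chi_j|\le P(G)$, which converge in $L^1$ to the indicator function of $G$. Fix $\varepsilon>0$. For large $j$, the function $\chi_j$ has compact support in $E$ and equals one on $E_{\tau+\varepsilon}$.

Let $\eta$ be zero on $[0,\tau+\varepsilon]$, one on $[\tau+2\varepsilon,\infty)$, and affine in between. Applying \eqref{eq-lap} to $\zeta=\chi_j-\eta(d_E)\ge0$, we obtain
\[
P(G)\ge\frac1\varepsilon\int_{\tau+\varepsilon}^{\tau+2\varepsilon}P(E_r)\,\dd r+\int_Ek_s(d_E)\big(\chi_j-\eta(d_E)\big).
\]
We let $j\to\infty$ and then $\varepsilon\to0$. The claim follows from Fatou's lemma and from $\liminf_{r\downarrow\tau}P(E_r)\ge P(E_\tau)$.
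\end{proof}

\begin{prop}\label{prop}
Let $E\in\cM(\theta_1)$, $0\le s\le H_\mn(E)$ and $0<t<\pi/2$. Then
\begin{equation}\label{eq-p1}
|E\setminus E_t|\le P(E)\int_0^tJ_s(\tau)\,\dd\tau .
\end{equation}
Moreover, every $F\in\cM(\theta_1)$ containing $E$ satisfies
\begin{equation}\label{eq-p2}
|F\setminus F_t|\ge|E\setminus E_t|,
\end{equation}
and, as $|F\setminus E|\to0$,
\begin{equation}\label{eq-p3}
|F\setminus F_t|-|E\setminus E_t|\ge\big(1-J_s(t)-o(1)\big)\,|F\setminus E| .
\end{equation}
\end{prop}

\begin{proof}
Put $\pi_E(\tau):=P(E_\tau)$. Testing \eqref{eq-lap} with functions of $d_E$ shows that $\pi_E'\le-k_s\pi_E$ on $(0,\varphi)$ in the sense of distributions. Thus $\pi_E/J_s$ agrees a.e.\ on this interval with a non-increasing function. Lemma~\ref{lem-eros} with $G=E$ gives $\pi_E(\tau)\le P(E)$ for small $\tau$, and $\pi_E(\tau)=0$ for $\tau\ge\varphi$. Hence $\pi_E\le P(E)J_s$ a.e., and \eqref{eq-p1} follows from \eqref{eq-coarea}.

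Now let $y(\tau):=|F_\tau\setminus E_\tau|$. Then
\[
|F\setminus F_t|-|E\setminus E_t|=y(0)-y(t).
\]
By \eqref{eq-coarea}, the function $y$ is absolutely continuous and $-y'(\tau)=P(F_\tau)-P(E_\tau)$ a.e. For $0<\rho<\min\{\tau,\rho_0\}$, Lemmas~\ref{lem-eros} and~\ref{lem-cal} give
\[
P(F_\tau)\ge P(F_\tau\cap E_\rho)\ge P(E_\tau).
\]
So $y$ is non-increasing, which proves \eqref{eq-p2}.

Finally, fix $0<\delta<\min\{t,r_0\}$ and assume $|F\setminus E|<c_0\delta^{n+1}$. By \eqref{eq-haus}, $E_\tau\subset F_\tau\subset E_{\tau-\delta}$ for $\tau>\delta$. Lemma~\ref{lem-cal} then yields
\[
-y'(\tau)\ge k_s(\tau-\delta)\,y(\tau)\quad\text{for a.e. }\tau\in(\delta,\varphi+\delta).
\]
Integrating and using the monotonicity of $y$, we get $y(t)\le J_s(t-\delta)\,y(0)$. Since $\delta$ can be arbitrarily small and $J_s$ is continuous, \eqref{eq-p3} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}

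Suppose that the assertion fails for an outward minimizing set $E^0$ and some $t\in(0,\theta(E^0))$. For $\theta\in(t,\pi/2)$ put
\begin{equation}\label{eq-c}
c(\theta):=V(\theta)-V(\theta-t)=A(\theta)\int_0^tJ_{n\cot\theta}(\tau)\,\dd\tau .
\end{equation}
Every outward minimizing set $E\supset E^0$ has $\theta(E)\ge\theta(E^0)>t$, and we define its excess by
\[
\mathcal D(E):=|E\setminus E_t|-c\big(\theta(E)\big).
\]
By assumption $\mathcal D(E^0)>0$. Let $\cF$ be the family of outward minimizing sets $E\supset E^0$ with $\mathcal D(E)\ge\mathcal D(E^0)$. The estimate \eqref{eq-p1} with $s=0$ gives
\[
\mathcal D(E)\le\sigma\int_0^t\big(J_0-J_{n\cot\theta(E)}\big)\,\dd\tau,
\]
and the right-hand side tends to zero as $\theta(E)\to\pi/2$. Hence $\cF\subset\cM(\theta_2)$ for some $\theta_2<\pi/2$. We fix $\theta_1\in(\theta_2,\pi/2)$.

\medskip
\emph{Step 1: a maximal element.} Let $(E^j)$ be an increasing sequence in $\cF$ and let $E$ be its union. Then $|E|\le V(\theta_2)$ and $P(E)\le\liminf P(E^j)$. On the other hand, $P(E^j)\le P(G)$ for all $j$ and all $G\supset E$ with $|G|\le V_*$, including $G=E$. Hence $E\in\cM(\theta_2)$ and $P(E^j)\to P(E)$. By \eqref{eq-haus}, the functions $d_{E^j}$ increase to $d_E$, so $\mathcal D(E^j)\to\mathcal D(E)$. Thus $E\in\cF$.

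Starting from $E^0$, choose $E^{j+1}$ among the members of $\cF$ containing $E^j$ so that its measure is within $2^{-j}$ of the supremum of their measures. The union $E$ of this sequence belongs to $\cF$ and has the property
\begin{equation}\label{eq-max}
F\in\cF,\quad F\supset E\quad\Longrightarrow\quad|F\setminus E|=0 .
\end{equation}

\medskip
\emph{Step 2: the least mean curvature of $E$.} Put
\[
\theta:=\theta(E),\qquad s_*:=n\cot\theta,\qquad s:=H_\mn(E).
\]
If $s\ge s_*$, then \eqref{eq-p1} with $s_*$ in place of $s$, together with \eqref{eq-c}, would give $\mathcal D(E)\le0$. Hence $0\le s<s_*$.

The function $K(z):=1-J_z(t)$ is concave on $[0,\infty)$, and $K(0)=1-\cos^nt>0$. It follows that
\[
K(s)>\gamma s,\qquad\text{where }\ \gamma:=\frac{K(s_*)}{s_*}=\frac{A(\theta)-A(\theta-t)}{A'(\theta)}=\frac{c'(\theta)}{A'(\theta)} .
\]
We fix $s'>s$ such that $K(s)>\gamma s'$.

\medskip
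\emph{Step 3: enlarging $E$.} Let $G^j$ be the sets given by Lemma~\ref{lem-bump} for the number $s'$. For large $j$ they admit hulls $F^j$, which belong to $\cM(\theta_1)$ and satisfy $|F^j\setminus E|>0$ and
\begin{equation}\label{eq-Fj}
0\le P(F^j)-P(E)\le s'|G^j\setminus E|\le s'|F^j\setminus E| .
\end{equation}
In particular, $P(F^j)\to P(E)$.

We claim that $|F^j\setminus E|\to0$. Let $F$ be the $L^1$ limit of a subsequence. Then $F\supset E$, $|F|\le V_*$ and $P(F)\le P(E)$. Since $E$ is outward minimizing, so is $F$, and $P(F)=P(E)$. By \eqref{eq-p2} we have $\mathcal D(F)\ge\mathcal D(E)$, so \eqref{eq-max} gives $|F\setminus E|=0$. The claim follows by compactness.

By the definition of $\gamma$,
\[
c\big(\theta(F^j)\big)-c(\theta)=\big(\gamma+o(1)\big)\big(P(F^j)-P(E)\big).
\]
Combining this with \eqref{eq-p3} and \eqref{eq-Fj}, we obtain
\[
\mathcal D(F^j)-\mathcal D(E)\ge\big(K(s)-\gamma s'-o(1)\big)\,|F^j\setminus E|>0
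\]
for large $j$. Then $F^j\in\cF$, which contradicts \eqref{eq-max}. Theorem~\ref{thm3} is proved.

\end{document}
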